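# All discrete transformations of the matrix n-wave problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** All local transformations of the matrix 3-wave system in three dimensions are found, with no bound on their order and no assumption of invertibility. The same is done in $n\ge3$ dimensions for rectangular matrices of arbitrary sizes. Up to point symmetries, the nontrivial transformations form a lattice of rank $n-1$, and each of them is birational.

## 1 Introduction

Leznov and Torres-Cordoba [1] found three commuting differential substitutions $T_1$, $T_2$, $T_3=T_1T_2$ which preserve the matrix 3-wave system
$$P_1=-QE,\quad A_2=-BQ,\quad Q_3=-PA,\quad B_1=-AD,\quad E_2=-DP,\quad D_3=-EB. \tag{1}$$
Subscripts here denote derivatives in three independent variables. They expected the number of independent substitutions to equal the rank of the underlying algebra. Leznov later asked what the group of discrete transformations is, and how it is related to the Weyl group [2].

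The aim of this paper is to determine the whole group. In particular, we prove that (1) has no nontrivial local transformations other than those generated by $T_1^{\pm1}$, $T_2^{\pm1}$ and point symmetries.

Much is known about existence. In the scalar case the $T_i$ are the classical Laplace transformations of conjugate nets [3]. They were identified in [4] with the root lattice shifts of the multicomponent KP hierarchy [5]. Leznov [6] constructed analogues for all semisimple algebras in $1+1$ dimensions. Doliwa [7] described an affine Weyl group symmetry of the noncommutative Hirota–Miwa system.

The converse results known to us concern narrower classes of maps. Point symmetries of the scalar 3-wave system were studied in [8]. Shemyakova [9] and Smirnov [10] factorized Darboux transformations of a linear hyperbolic operator, for which an intertwining operator is part of the data. We assume nothing about an action on a linear problem.

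Three tools are borrowed. The construction in Section 2 adapts the Grassmannian description of [4, 5]. Products of eigenfunctions are the standard solutions of the linearized system. Calculation of symbols modulo total derivatives comes from the symmetry approach [11].

Fix $n\ge3$ and positive integers $m_1,\dots,m_n$. For $i\ne j$ let $\beta_{ij}(x_1,\dots,x_n)$ be an $m_i\times m_j$ matrix. The $n$-wave, or Darboux, system is
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad i,j,k\ \text{distinct}. \tag{2}$$
System (1) is the case $(D,Q,E,A,P,B)=-(\beta_{12},\beta_{21},\beta_{13},\beta_{31},\beta_{23},\beta_{32})$. The linear problems for columns $\psi_k$ and rows $\phi_k$ are
$$\partial_l\psi_k=\beta_{kl}\psi_l,\qquad \partial_l\phi_k=\phi_l\beta_{lk},\qquad k\ne l. \tag{3}$$
The *transposition* $\beta^*_{ij}=\beta_{ji}^{\mathsf T}$ preserves (2) and exchanges these two problems.

A *local transformation* is given by analytic functions $\bar x_i$, $\bar\beta_{ij}$ of $x$, the entries of $\beta$ and finitely many of their derivatives, defined on some open set. We require that $\det(\partial_k\bar x_i)\neq0$, and that $\bar\beta(\bar x)$ solves (2), with sizes $\bar m_i$, whenever $\beta(x)$ does. The transformation is *trivial* if $\bar\beta$ is a function of $\bar x$ alone, so that all solutions go to one fixed solution. Put
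$$|a|=\sum_i m_ia_i,\qquad \Lambda=\{a\in\mathbb Z^n:\ |a|=0\}.$$

**Theorem.**

(A) *For each $a\in\Lambda$ there is a birational differential substitution $T^a:\beta\mapsto\beta^a$ preserving (2), and $T^aT^b=T^{a+b}$.*

(B) *Let a nontrivial local transformation have $\sum\bar m_i\le\sum m_i$. After a renumbering of the barred indices, and possibly a transposition of $\bar\beta$, we have $\bar m_i=m_i$ and, near a generic point,*
$$\bar x_i=\chi_i(x_i),\qquad \bar\beta_{ij}=\frac1{\chi_j'(x_j)}\,g_i(x_i)\,\beta^a_{ij}\,g_j(x_j)^{-1}. \tag{4}$$
*Here the $g_i$ are invertible matrices and $a\in\Lambda$. The renumbering, the choice of transposition and $a$ are unique.*

Part (B) is the main result. Conversely, by (A) every formula (4) preserves (2). Some bound on the sizes is necessary, as the block-diagonal substitutions $\beta^a\oplus\beta^b$ show.

## 2 Construction of the discrete transformations

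The expression $\partial_l\partial_k\beta_{ij}$ computed from (2) is symmetric in $k,l$, so the system is passive. Its free coordinates are the $x_i$ and the entries of $\partial_i^p\partial_j^q\beta_{ij}$, to which we assign order $p+q$. Let $K$ be the field of germs, at a fixed point, of meromorphic functions of finitely many coordinates. Let $F\subset K$ consist of the functions of $x$ alone. The $\partial_i$ act on $K$ as commuting total derivatives.

Let $M_i$ be the free module over the pseudodifferential operators $K((\partial_i^{-1}))$ whose basis is the entries of a column $\psi_i$. Write $\deg_i$ for the degree in $\partial_i$. For $k\ne i$ define in $M_i$
$$\psi_k=\partial_i^{-1}\beta_{ki}\psi_i,\qquad \partial_k\psi_i=R^{(i)}\psi_i,\qquad R^{(i)}=\beta_{ik}\,\partial_i^{-1}\beta_{ki},$$
and extend $\partial_k$ by the Leibniz rule. For distinct $i,k,l$, equation (2) gives $\partial_i(\partial_l\psi_k-\beta_{kl}\psi_l)=0$. Hence the first system (3) holds in $M_i$, and it follows that the $\partial_k$ commute on $M_i$. For $k\ne i$ the operator $\partial_k$ does not raise $\deg_i$.

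Now regard each $\psi_k$ as a column in $\bigoplus_iM_i$. Let $M$ be the $K$-span of the entries of all $\partial_k^q\psi_k$ with $q\ge0$. These entries are a basis, and by (3) $M$ is stable under all derivatives. The same construction for $\beta^*$ gives $M_i^*$, $M^*$ and the rows $\phi_k$.

For $k\neq i$ write in $M_i$
$$\partial_k^q\psi_k=L_q\psi_i,\qquad L_q=\sum_{p\ge0}w_{ki}^{qp}\,\partial_i^{-p-1}.$$
Then $L_0=\partial_i^{-1}\beta_{ki}$ and $L_{q+1}=\partial_k(L_q)+L_q\beta_{ik}L_0$, where $\partial_k(L)$ means differentiation of the coefficients. By induction,
$$w_{ki}^{qp}=(-1)^p\,\partial_k^q\partial_i^p\beta_{ki}+(\text{a polynomial in coordinates of order}<p+q).$$
So the entries of all the $w_{ki}^{qp}$ are algebraically independent.

For $b\in\mathbb Z^n$ put
$$M(b)=\{\theta\in M:\ \deg_i\theta<b_i\ \text{for all } i\}.$$
This space is the left kernel of the block matrix $W_b=(w_{ki}^{qp})$, with rows $(k,q)$, $0\le q<b_k$, and columns $(i,p)$, $0\le p<-b_i$. Independence of the entries gives $W_b$ maximal rank. Therefore
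$$\dim M(b)=\dim M^*(b)=\max(0,|b|). \tag{5}$$
Letting one $b_i$ tend to $-\infty$, we see that **each projection $M\to M_i$ and $M^*\to M_i^*$ is injective.**

Let $a\in\Lambda$, and let $e_k$ be the unit vectors of $\mathbb Z^n$. The matrix $W_a$ is invertible, so $M(a)=0$. Taking the coefficient of $\partial_k^{a_k}\psi_k$ is then a bijection $M(a+e_k)\to K^{m_k}$. Thus there is a unique column $\psi_k^a$ with entries in $M(a+e_k)$ and the first expansion below. The second expansion defines $\beta^a$:
$$\psi_k^a=\partial_k^{a_k}\psi_k+\cdots\ \text{ in }M_k,\qquad \psi_k^a=\beta^a_{kl}\,\partial_l^{a_l-1}\psi_l+\cdots\ \text{ in }M_l. \tag{6}$$

The entries of $\partial_l\psi^a_k-\beta^a_{kl}\psi^a_l$ lie in $M(a)$, so they vanish. Cross-differentiation gives
$$(\partial_s\beta^a_{kl}-\beta^a_{ks}\beta^a_{sl})\,\psi^a_l=(\partial_l\beta^a_{ks}-\beta^a_{kl}\beta^a_{ls})\,\psi^a_s .$$
Comparison of $\deg_l$ shows that $\beta^a$ solves (2). By Cramer's rule, its entries are differential polynomials divided by $\det W_a$. The construction works for any solution over $K$ at which $W_a$ is invertible.

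For $n=3$, $m_1=m_2$ and $a=e_1-e_2$ we have $W_a=\beta_{12}$. After the constant gauge $g=(1,1,-1)$, formula (6) reads
$$\bar Q=D^{-1},\qquad \bar A=-BD^{-1},\qquad \bar P=D^{-1}E,$$
$$\bar B=(BD^{-1})_2D,\qquad \bar E=-D(D^{-1}E)_1,\qquad \bar D=DQD-D(D^{-1}D_2)_1 .$$
This is $T_3$ of [1], with the sign and the order of factors in $\bar B$ corrected. For equal sizes, $T_1$ and $T_2$ correspond in the same way to $e_3-e_2$ and $e_1-e_3$.

## 3 Some properties of the construction

**The group law.** Build modules $\bar M_i$, $\bar M$ from the solution $\beta^a$. The map $\bar\psi_i\mapsto\psi_i^a$ identifies $\bar M_i$ with $M_i$, because a monic operator is invertible. It commutes with all derivatives and sends every $\bar\psi_k$ to $\psi_k^a$. It raises $\deg_i$ by $a_i$ and preserves leading coefficients.

Any element of $M$ can be reduced to an element of $M(a)=0$ by subtracting a combination of the entries of the $\partial_k^q\psi_k^a$. Hence $\bar M$ is identified with $M$, and $\bar M(b)$ with $M(a+b)$. For $b\in\Lambda$ it follows that $W_b(\beta^a)$ is invertible and that $(\beta^a)^b=\beta^{a+b}$. Since $\beta^0=\beta$, part (A) is proved.

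The entries of $\beta^a$ are algebraically independent over $F$, as one sees by substituting $\beta^{-a}$ for $\beta$ in a relation among them.

**Linearization.** By (3), the matrices $\omega_{kl}=\psi_k\phi_l$, with entries in $M\otimes_KM^*$, solve the linearized system
$$\partial_s\omega_{kl}=\omega_{ks}\beta_{sl}+\beta_{ks}\omega_{sl}. \tag{7}$$
So the rules $\delta x_i=0$ and $\delta\beta_{kl}=\psi_k\phi_l$, with the chain rule, define a derivation $\delta:K\to M\otimes M^*$ which commutes with all $\partial_s$.

Up to basis terms with fewer derivatives, $\delta(\partial_k^p\partial_l^q\beta_{kl})$ equals $(\partial_k^p\psi_k)(\partial_l^q\phi_l)$. The images of the coordinates other than $x$ are therefore linearly independent. In particular,
$$\delta f=0\iff f\in F. \tag{8}$$

**Double series.** For an ordered pair $i\ne j$ put $\Psi_{pq}=(\partial_i^p\psi_i)(\partial_j^q\phi_j)$ and $\Psi=\Psi_{00}$. Let $M_{ij}$ consist of the series over $K$ in the entries of the $\Psi_{pq}$, with $p$ and $q$ bounded above. It contains $M_i\otimes M_j^*$, and hence $M\otimes M^*$. We call $p$, $q$ and $p+q$ the first, second and total degrees. We write $O(p,q)$ for a series whose first degree is at most $p$ and whose second degree is at most $q$.

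We have $\partial_i\Psi_{pq}=\Psi_{p+1,q}+O(p,q-1)$, and similarly for $\partial_j$. So $\partial_i$ and $\partial_j$ can be inverted on $M_{ij}$ by geometric series, and
$$\partial_i^p\partial_j^q\Psi=\Psi_{pq}+O(p-1,q-1).$$
Thus $M_{ij}$ is free, with the entries of $\Psi$ as basis, over the ring $\mathcal E$ of operators $\sum c_{pq}\partial_i^p\partial_j^q$ with $p,q$ bounded above.

Fix $k\ne i,j$, and for $l\neq k$ put
$$\rho_l=\beta_{lk}\beta_{kl},\qquad \mu_l=\beta_{lk}\,\partial_l\beta_{kl},\qquad \nu_l=(\partial_l\beta_{lk})\beta_{kl},\qquad t_l=\partial_l\operatorname{tr}\rho_l=\operatorname{tr}(\mu_l+\nu_l).$$
The Leibniz rule gives $\partial_k\Psi=R\Psi$, where
$$R=R^{(i)}+R^{*(j)}+O(-2,-1)+O(-1,-2). \tag{9}$$
Here $R^{(i)}$ acts on the row index. The operator $R^{*(j)}$ is built from $\beta^*$ and acts on the column index. With $\xi_l$ standing for $\partial_l$, their symbols act on an $m_i\times m_j$ matrix $X$ by
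$$R^{(i)}X=\Big(\frac{\rho_i}{\xi_i}-\frac{\mu_i}{\xi_i^2}+\cdots\Big)X,\qquad R^{*(j)}X=X\Big(\frac{\rho_j}{\xi_j}-\frac{\nu_j}{\xi_j^2}+\cdots\Big). \tag{10}$$

## 4 Resolving the intertwining equations

The index $k$ is fixed throughout this section.

### 4.1 Two auxiliary facts

Put $u_i^p=\partial_i^p\beta_{ik}$ and $v_i^q=\partial_i^q\beta_{ki}$.

**Lemma 1.** *Let $f\in K$, and let $\partial_kf$ be an $F$-linear combination of entries of the matrices $u_i^pv_i^q$, $i\ne k$. Then $f\in F$ and all coefficients of the combination vanish.*

*Proof.* Suppose that $f$ depends on a coordinate of some $\beta_{ik}$ or $\beta_{ki}$. Choose such a coordinate with the most $x_k$-derivatives. Then $\partial_kf$ depends on its $x_k$-derivative, contrary to the hypothesis. So $f$ depends only on $x$ and on coordinates $\partial_i^p\partial_j^q\beta_{ij}$ with $i,j\ne k$.

By (2), the $x_k$-derivative of such a coordinate is $u_i^pv_j^q$ plus terms bilinear in $u^{p'},v^{q'}$ with $p'+q'<p+q$. The coefficients of these terms involve only the coordinates of $\beta_{ij}$ and $\beta_{ji}$. If $f\notin F$, choose a coordinate occurring in $f$ with $p+q$ maximal. Its monomials from $u_i^pv_j^q$ cannot cancel in $\partial_kf$. They do not occur in the given combination either, because $i\neq j$. Hence $f\in F$. Then $\partial_kf\in F$, so the coefficients vanish. ∎

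In particular, the field $C=\ker\partial_k$ lies in $F$. We use two congruences:

- $\equiv$ means equality modulo $\partial_kK$;
- $\approx$ means equality modulo $\partial_kK$ and the $C$-span of the entries of all $\rho_l$.

By Lemma 1, the entries of all $\rho_l$ are $C$-linearly independent for $\equiv$, and all the traces $\operatorname{tr}\mu_l,\operatorname{tr}\nu_l$ are $C$-linearly independent for $\approx$. This remains true when scalars are extended to $C(\xi)$. The relation $\equiv$ may be differentiated. By (2) we also have
$$\partial_j\rho_i=\partial_k(\beta_{ij}\beta_{ji})\equiv0\qquad(i,j,k\text{ distinct}). \tag{11}$$

Now consider matrix operators in one or two of the $\partial_l$, $l\neq k$, which satisfy
$$\partial_k(S)=\bar RS-SR,\qquad S\ne0. \tag{12}$$
Expand their symbols in homogeneous parts as $s_0+s_1+\cdots$, $r_1+r_2+\cdots$ and $\bar r_1+\bar r_2+\cdots$. Here $s_0\ne0$, the part $s_d$ has degree $\deg s_0-d$, and $r_d,\bar r_d$ have degree $-d$.

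**Lemma 2.** *The coefficients of $s_0$ lie in $C$, and $\bar r_1s_0\equiv s_0r_1$. If $s_0$ is invertible over $C(\xi)$ and $\bar r_1\approx0$, then*
$$\operatorname{tr}(\bar r_2-r_2)\approx\sum_l\operatorname{tr}\big(s_0^{-1}\,\partial_{\xi_l}s_0\;\partial_lr_1\big). \tag{13}$$

*Proof.* The three highest degrees of (12) give
$$\partial_ks_0=0,\qquad \partial_ks_1=\bar r_1s_0-s_0r_1,$$
$$\partial_ks_2=\bar r_2s_0-s_0r_2+\bar r_1s_1-s_1r_1+\sum_l\big(\partial_{\xi_l}\bar r_1\,\partial_ls_0-\partial_{\xi_l}s_0\,\partial_lr_1\big).$$
The first two equations prove the first assertion. Multiply the third by $s_0^{-1}$ and take the trace. With $z=s_0^{-1}s_1$, the second equation reads $s_0^{-1}\bar r_1s_0=r_1+\partial_kz$. The terms containing $s_1$ therefore contribute $\operatorname{tr}(z\,\partial_kz)=\frac12\partial_k\operatorname{tr}z^2\equiv0$. The terms containing $\partial_{\xi_l}\bar r_1$ are $\approx0$, since $\partial_l$ preserves $C$. ∎

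### 4.2 Calculation of the symbols

Let $\bar\beta$ be any solution of (2) over $K$, with sizes $\bar m_i$. Barred objects are built from $\bar\beta$, which need not be generic.

**Lemma 3.** *Let an operator $S$ in $\partial_i$, of order $p$ and with leading coefficient $g$, satisfy (12) with $\bar R^{(i)}$ and $R^{(i)}$. Then $\bar m_i\ge m_i$. If $\bar m_i=m_i$, then $g$ is invertible over $C$ and*
$$\bar\rho_i\equiv g\rho_ig^{-1},\qquad \bar t_i\equiv t_i,\qquad \operatorname{tr}\bar\mu_i\approx\operatorname{tr}\mu_i-p\,t_i. \tag{14}$$

*Proof.* Lemma 2 gives $\bar\rho_ig\equiv g\rho_i$. If $gy=0$ for a column $y$ over $C$, then $g\rho_iy\equiv0$. The entries of $\rho_i$ are independent and $g\neq0$, so $y=0$. Thus $g$ is injective.

For equal sizes this gives the first congruence. Its trace, differentiated by $\partial_i$, gives the second. The third is (13) for $s_0=g\xi_i^p$. ∎

Transposition replaces $\rho_j,\mu_j$ by $\rho_j^{\mathsf T},\nu_j^{\mathsf T}$. So a solution of (12) of order $q$ with $\bar R^{*(j)}$ and $R^{*(j)}$ forces $\bar m_j\ge m_j$. For equal sizes it gives an invertible matrix $h$ over $C$ such that
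$$\bar\rho_j\equiv h^{-1}\rho_jh,\qquad \operatorname{tr}\bar\nu_j\approx\operatorname{tr}\nu_j-q\,t_j. \tag{15}$$

**Lemma 4.** *Let a matrix $S$ over $\mathcal E$ satisfy (12) with the operators (9). Then $\bar m_i\ge m_i$ and $\bar m_j\ge m_j$. If both are equalities, then (14) and (15) hold for some $g,h,p,q$, and*
$$S\Psi=c\,g\Psi_{pq}h+O(p-1,q)+O(p,q-1),\qquad 0\ne c\in C. \tag{16}$$

*Proof.* Let $p'$ and $q'$ be the largest powers of $\partial_i$ and $\partial_j$ in $S$. By (9), the coefficient of $\partial_j^{q'}$ satisfies (12) with $\bar R^{(i)}$ and $R^{(i)}$. These act only on the row index, so this coefficient is an array of operators, and Lemma 3 applies to each nonzero one. Choose one and let $p$ be its order. In the same way, the coefficient of $\partial_i^{p'}$ gives an operator of some order $q$ for the transposed problem.

This proves the inequalities and, for equal sizes, (14) and (15). It also shows that $S$ contains the monomials $\partial_i^p\partial_j^{q'}$ and $\partial_i^{p'}\partial_j^q$, where $p\le p'$ and $q\le q'$.

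Now apply Lemma 2 to $S$ itself, and put $UX=gXh$. By (14) and (15), $\bar r_1\equiv Ur_1U^{-1}$, so $[r_1,U^{-1}s_0]\equiv0$. The entries of $\rho_i$ and $\rho_j$ are independent. Hence $U^{-1}s_0$ commutes with all left and right multiplications, and $s_0=fU$ for a nonzero scalar Laurent polynomial $f(\xi_i,\xi_j)$ over $C$.

Evaluate the left side of (13) by (10), (14) and (15), and the right side by (11). The result is
$$m_j\frac{p\,t_i}{\xi_i^2}+m_i\frac{q\,t_j}{\xi_j^2}\;\approx\; m_j\frac{\partial_{\xi_i}f}{f}\,\frac{t_i}{\xi_i}+m_i\frac{\partial_{\xi_j}f}{f}\,\frac{t_j}{\xi_j}.$$
Since $t_i$ and $t_j$ are independent, $f=c\,\xi_i^p\xi_j^q$. Thus $S$ has total degree $p+q$. The two monomials found above then force $q'=q$ and $p'=p$, which proves (16). ∎

## 5 The general substitution of the matrix n-wave problem

We now prove (B) in the case $\bar x=x$. Let $\bar\beta$ be a nontrivial solution over $K$ with $\sum\bar m_i\le\sum m_i$. Then $\bar\omega=\delta\bar\beta$ solves (7) with coefficients $\bar\beta$. By (8) it is nonzero in $M\otimes M^*$, and therefore in every $M_{ij}$.

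**Step 1. The linearization gives intertwiners.** Fix distinct $i,j,k$. The module $\bar M_{ij}\oplus\bar M_{ji}$ is free over $\mathcal E$. Let $\eta_{st}$ be the matrix in it whose two components are both $\bar\psi_s\bar\phi_t$. It solves the same linearized system as $\bar\omega$.

The entries of $\eta_{ij}$ and $\eta_{ji}$ are obtained from the standard basis by a matrix $1+O(-1,-1)$, so they also form a basis. Let
$$(\Phi,\Phi'):\ \bar M_{ij}\oplus\bar M_{ji}\to M_{ij}$$
be the $\mathcal E$-linear map that sends $\eta_{ij}$ to $\bar\omega_{ij}$ and $\eta_{ji}$ to $\bar\omega_{ji}$.

The difference $\zeta=\bar\omega-(\Phi,\Phi')\eta$ has $\zeta_{ij}=\zeta_{ji}=0$. It satisfies those linearized equations in which the derivative is $\partial_i$ or $\partial_j$. For $s\ne i,j$ they give
$$\partial_j\zeta_{is}=\bar\beta_{ij}\zeta_{js},\qquad \partial_i\zeta_{js}=\bar\beta_{ji}\zeta_{is}.$$
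Since $\partial_i$ and $\partial_j$ raise the total degree by exactly one, $\zeta_{is}=\zeta_{js}=0$. Likewise $\zeta_{si}=\zeta_{sj}=0$. The remaining components satisfy $\partial_i\zeta_{st}=0$. Hence $\zeta=0$.

The equations for $\partial_k\eta_{ij}$ and $\partial_k\eta_{ji}$ now show that $(\Phi,\Phi')$ commutes with $\partial_k$ on a basis, and hence everywhere. Writing $\Phi\bar\Psi=S\Psi$, we obtain (12) whenever $\Phi\neq0$. The same holds for $\Phi'$ with $\bar\beta^*$ in place of $\bar\beta$, because $\bar M_{ji}$ is the module $M_{ij}$ of $\bar\beta^*$.

At least one of $\Phi,\Phi'$ is nonzero. So Lemma 4 gives $\bar m_i\ge m_i$ for every $i$, and therefore $\bar m_i=m_i$.

**Step 2. Only one intertwiner is nonzero.** If both were nonzero, (14) would give integers $p,\tilde p$ with
$$\operatorname{tr}\bar\mu_i\approx\operatorname{tr}\mu_i-p\,t_i,\qquad \operatorname{tr}\bar\nu_i\approx\operatorname{tr}\mu_i-\tilde p\,t_i. \tag{17}$$
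Adding these and using $\bar t_i\equiv t_i$, we get
$$2\operatorname{tr}\mu_i\approx(1+p+\tilde p)(\operatorname{tr}\mu_i+\operatorname{tr}\nu_i).$$
This contradicts the independence of the two traces.

Call the pair $(i,j)$ *direct* if $\Phi\ne0$, and *transposed* otherwise. For a direct pair, $\bar\omega_{ij}$ has the form (16), and in $M_{ij}$
$$\bar\omega_{st}=\Phi(\bar\psi_s\bar\phi_t)=O\big(p-[s\ne i],\ q-[t\ne j]\big). \tag{18}$$
A bracket equals 1 if its condition holds and 0 otherwise. For a transposed pair the same statements hold with $\bar\omega_{ts}^{\mathsf T}$ in place of $\bar\omega_{st}$.

**Step 3. The pairs agree.** Write an element of $M\otimes M^*$ as $\sum\theta_\alpha\otimes\theta^*_\alpha$ with the $\theta_\alpha^*$ linearly independent. They stay independent in $M_j^*$. So the first degree of the element in $M_{ij}$ is $\max_\alpha\deg_i\theta_\alpha$, which does not depend on $j$.

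By (16) and (18), $p$ is the largest first degree among all the $\bar\omega_{st}$. It is attained only with $s=i$ for a direct pair, and only with $t=i$ for a transposed pair. Thus $p=p_i$ and the type of $(i,j)$ are independent of $j$. Similarly, $q=q_j$ and the type are independent of $i$. Since $n\ge3$, all pairs have the same type. After transposing $\bar\beta$ if necessary, all are direct.

Add the last congruence of (14) for the pair $(i,j)$ to that of (15) for the pair $(j,i)$, with the same $k$. This gives $(p_i+q_i)t_i\approx0$, so $q_i=-p_i$. Put $a=(p_1,\dots,p_n)$.

**Step 4. The vector $a$ lies in $\Lambda$.** The bounds (18), taken for all pairs, say that the entries of $\bar\omega_{ij}$ lie in
$$M(a+e_i)\otimes M^*(-a+e_j). \tag{19}$$
Taking the coefficient of $\Psi_{a_i,-a_j}$ maps this space to $K^{m_i}\otimes K^{m_j}$. By (16) this map is onto, since $g$ and $h$ are invertible. It is the tensor product of two leading coefficient maps, so both of those are onto. By (5),
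$$|a|+m_i\ge m_i,\qquad -|a|+m_j\ge m_j.$$
Hence $|a|=0$, and the map is bijective. An element of (19) is thus determined by its leading coefficient.

**Step 5. Comparison with $T^a$.** Steps 1–4 also apply to $\beta^a$. By (6), $\psi_i^a=S\psi_i$ in $M_i$, where $S$ has order $a_i$ and satisfies the hypothesis of Lemma 3. So the first relation of (17) holds for $\beta^a$ with $p=a_i$. As in Step 2, the second relation is then impossible. Thus all pairs for $\beta^a$ are direct, and its vector is $a$.

Consequently $\delta\bar\beta_{ij}$ and $\delta\beta^a_{ij}$ both have entries in (19), and both have leading terms of the form (16). By Step 4 and (8),
$$\bar\beta_{ij}=U_{ij}(\beta^a_{ij})+c_{ij},\qquad U_{ij}(X)=G_{ij}XH_{ij}.$$
Here $G_{ij},H_{ij},c_{ij}$ are matrices over $F$, and $G_{ij},H_{ij}$ are invertible.

Substitute this in (2). The entries of $\beta^a$ are algebraically independent over $F$, so the linear and quadratic terms give
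$$c_{ij}=0,\qquad \partial_kU_{ij}=0,\qquad U_{ij}(XY)=U_{ik}(X)\,U_{kj}(Y).$$

For $X,Y$ of rank one, the last identity reads
$$G_{ij}\otimes1\otimes H_{ij}=G_{ik}\otimes H_{ik}G_{kj}\otimes H_{kj}.$$
So $G_{ij}$ is proportional to $G_{ik}$, and $H_{ik}G_{kj}$ is scalar. Hence $U_{ij}(X)=\lambda_{ij}\,g_iXg_j^{-1}$, with scalars satisfying $\lambda_{ij}=\lambda_{ik}\lambda_{kj}$. These relations imply $\lambda_{ij}\lambda_{ji}=1$, and then $\lambda_{ij}=\lambda_i/\lambda_j$. We absorb $\lambda_i$ in $g_i$.

Finally, $\partial_kU_{ij}=0$ says that $g_i^{-1}\partial_kg_i$ is one and the same scalar $\kappa_k$ for all $i\ne k$. Choosing $i\ne k,l$, we find $\partial_l\kappa_k=\partial_k\kappa_l$. Near a generic point, therefore, $\kappa_k=\partial_k\log\kappa$ for some function $\kappa(x)$. Then $g_i/\kappa$ depends on $x_i$ only, which gives (4) with $\chi_i=x_i$.

The type and the vector $a$ are read off from the degrees of $\delta\bar\beta$, which the factors $g_i$ do not change. They are therefore unique.

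## 6 Transformations that change the independent variables

Consider a general nontrivial local transformation. Let $\bar\partial_s=\sum_iJ_{si}\partial_i$ be the commuting derivations defined by $\bar\partial_s\bar x_t=[s=t]$, and put
$$\bar\delta=\delta-\sum_s(\delta\bar x_s)\,\bar\partial_s .$$
The commutator $[\bar\partial_t,\bar\delta]$ is a combination of total derivatives with coefficients in $M\otimes M^*$. It annihilates every $\bar x_s$, so it is zero. Hence $\bar\omega=\bar\delta\bar\beta$ solves (7) with derivatives $\bar\partial_s$ and coefficients $\bar\beta$.

Suppose that $\bar\omega=0$. By the independence used in (8), the form $d\bar\beta-\sum_s\bar\partial_s\bar\beta\,d\bar x_s$ is then a combination of the $dx_i$. It vanishes on total derivatives, so it is zero, and the transformation is trivial. Thus $\bar\omega\ne0$ in every $M_{ij}$.

Choose $\bar\omega_{kl}$ of largest total degree $N$ in $M_{ij}$. For $s\ne k,l$, equation (7) shows that $\bar\partial_s\bar\omega_{kl}$ has total degree at most $N$. Its part of degree $N+1$ is the top part of $\bar\omega_{kl}$ multiplied by $J_{si}\xi_i+J_{sj}\xi_j$. Therefore $J_{si}=J_{sj}=0$.

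So any two columns of the invertible matrix $J$ are supported in two rows. The pairs of columns $(i,j)$ and $(i,j')$ cannot use the same two rows, since three columns are independent. Hence each column has exactly one nonzero entry.

After renumbering, $\partial_k\bar x_i=0$ for $k\neq i$. Lemma 1 then gives $\bar x_i=\chi_i(x_i)$. The matrices $\chi_j'(x_j)\bar\beta_{ij}$ form a nontrivial solution of (2) in the variables $x$, and Section 5 applies to them. This completes the proof of the theorem. ∎

## 7 Outlook

The theorem identifies the group asked about in [1, 2] for system (2). Consider the nontrivial transformations of (2) to itself in which $\bar x$ is a permutation of $x$ and $\bar\beta$ does not contain $x$ explicitly. In (4) the $g_i$ are then constant, so these transformations are birational and form a group.

The construction (6) commutes with constant gauge transformations and is compatible with permutations. Transposition exchanges $M$ and $M^*$, so by (19) it replaces $a$ by $-a$. Modulo constant gauge transformations, the group is therefore exactly
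$$\Lambda\rtimes(\Sigma\times\mathbb Z_2),$$
where $\Sigma$ is the group of permutations preserving the sizes $m_i$.

For equal sizes, $\Lambda$ is the root lattice of $A_{n-1}$. The group is then the affine Weyl group of $A_{n-1}$, extended by transposition. For all sizes, the number of independent discrete transformations is exactly $n-1$. Every nontrivial local transformation of (2) to itself is locally invertible, and no nontrivial local transformation lowers $\sum m_i$.

The proof uses finite matrices and the independence of the $\partial_i$. It does not settle completeness for the $(1+1)$-dimensional reduction, or for the other semisimple algebras of [6]. Transformations that require quadratures or solutions of (3) are not local and lie outside the theorem.

## Appendix

We give a small example with unequal sizes, which cannot be obtained by inverting a single block as in [1]. Let $m=(1,1,2)$. Then $\Lambda$ has the basis $(1,-1,0)$, $(1,1,-1)$.

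For $a=(1,1,-1)$, the matrix $W=W_a$ is the $2\times2$ matrix with rows $\beta_{13}$ and $\beta_{23}$. Let $y_1,y_2$ be the columns of $W^{-1}$. Formula (6) gives
$$\psi_3^a=y_1\psi_1+y_2\psi_2,\qquad \psi^a_k=\partial_k\psi_k-(\partial_k\beta_{k3})\,\psi_3^a\quad(k=1,2).$$
For $\{k,l\}=\{1,2\}$ we obtain
$$\beta^a_{3k}=y_k,\qquad \beta^a_{kl}=-(\partial_k\beta_{k3})\,y_l,$$
$$\beta^a_{k3}=\beta_{k3}\beta_{3k}\beta_{k3}-\partial_k\partial_3\beta_{k3}+(\partial_k\beta_{k3})\,W^{-1}\partial_3W .$$
As a direct check of one equation, the relation $\beta_{23}y_1=0$ gives
$$\partial_2\beta^a_{31}=-W^{-1}(\partial_2W)\,y_1=-(y_1\beta_{12}\beta_{23}+y_2\,\partial_2\beta_{23})\,y_1=\beta^a_{32}\beta^a_{21}.$$
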